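\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{slemma}[stheorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gh}{\mathfrak{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Tame descent of quasi-splitness]{A short uniform proof of tame descent
for quasi-splitness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
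Gille and Prasad proved that, over a henselian discretely valued field with
separably closed residue field, a semisimple group which acquires a Borel
subgroup over a tamely ramified extension already has one. We give a short
proof which treats all types at once. It combines the basic properties of the
building of a quasi-split group with the fact that two nonempty open subsets
of an irreducible variety meet.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Quasi-split groups, tame ramification, Bruhat--Tits
buildings.

\medskip

\noindent{\bf MSC: 20G10, 20G25}.

\section{Introduction}

Throughout, $K$ is a field with a henselian discrete valuation, $\cO$ is its
ring of integers, $k$ is its residue field and $p$ is the characteristic
exponent of $k$. We write $K_{nr}\subset K_t$ for the maximal unramified and
the maximal tamely ramified extensions of $K$. When $k$ is perfect, every
reductive $K$--group is quasi-split over $K_{nr}$, and Bruhat--Tits theory
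starts from this fact. When $k$ is imperfect this may fail. The following
theorem of Gille and Prasad says that a tame extension never repairs the
failure.

\begin{stheorem}\label{main}
Let $G$ be a semisimple simply connected $K$--group, and suppose that
$G_{K_t}$ is quasi-split.

\smallskip

(1) If $k$ is separably closed, then $G$ is quasi-split.

\smallskip

(2) For arbitrary $k$, the group $G_{K_{nr}}$ is quasi-split.
\end{stheorem}

We know of two earlier proofs. That of Gille \cite[th.~1.1]{Gi} has two parts.
Outside type $E_8$, it uses Steinberg's theorem on fields of dimension
$\leq 1$ and a Springer-type theorem for the variety of Borel subgroups; the
latter rests on case-by-case work \cite{BL,Bl,Ga}. In type $E_8$, it moves a
cocycle into a parahoric subgroup, and then deals in turn with the reductive
quotient and with the pro-unipotent radical. The proof of Prasad
\cite[th.~4.4]{Pr2} first establishes tamely ramified descent for Bruhat--Tits
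theory, and then reduces the statement to groups of inner type $A$.

The proof below uses no classification, no theorem on the Galois cohomology of
semisimple groups and no descent theorem for buildings. Like both earlier
proofs, it uses the building of $G$ over a tame extension $L$ where $G$ is
quasi-split. But all it needs to know about the special fiber of a parahoric
group scheme is that it is smooth and connected.

The argument takes place in the group $G(L)\rtimes\Gal(L/K)$. We have to show
that a generator $\theta$ of $\Gal(L/K)$ stabilizes a Borel subgroup of $G_L$.
In the coset $G(L)\theta$ it is easy to find another element $\tau$, of finite
order prime to $p$, whose whole centralizer stabilizes a Borel subgroup
(section~2). The building puts $\theta$ and $\tau$ in the same component of a
smooth $\cO$--group scheme (section~3). A general element of this component
commutes with a conjugate of $\theta$ and with a conjugate of $\tau$, by a
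tangent space computation (appendix), and the theorem follows.

Several ingredients are borrowed. The use of the fixed point theorem to reach a
parahoric subgroup is the opening step of \cite[prop.~3.1]{Gi}. Letting a tame
Galois group act on a Weil restriction, with smooth fixed locus, is a method of
Edixhoven \cite{E} which is also used in \cite{PY,Pr2}. The tangent space
computation is the classical one from the conjugacy theory of Cartan subgroups,
and intersecting two dense open sets is the idea of Lang's theorem \cite{La}.
For algebraically closed residue fields, tame cocycles are reduced to maximal
tori also in \cite[\S 5]{PR} and \cite[\S 3]{DH}. Our contribution is to apply
the density argument over $\cO$ to the pair $\theta,\tau$, so that it yields a
rational Borel subgroup directly.

As noted in \cite{Gi}, statement (2) is statement (1) for the field $K_{nr}$,
so only (1) needs a proof. We do not have to complete $K$, nor to treat the
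case $p=1$ separately.

\section{The stabilizer of a Killing couple}

We assume that $k$ is separably closed and that $G$ is as in
Theorem~\ref{main}. Choose a finite tamely ramified extension $L/K$ such that
$G_L$ is quasi-split. It is cyclic, of degree $n$ prime to $p$. We fix a
generator $\theta$ of $\Gamma=\Gal(L/K)$ and put
$$
E=G(L)\rtimes\Gamma .
$$
An element $g\gamma$ of $E$ acts on $G_L$ by the semilinear automorphism
$\mathrm{int}(g)\circ\gamma$. By Galois descent, $G$ is quasi-split as soon as
$\theta$ stabilizes a Borel subgroup of $G_L$.

Let $(B,T)$ be a Killing couple of $G_L$, that is, a Borel $L$--subgroup $B$
together with a maximal $L$--torus $T$ of $B$. Let $N$ be its stabilizer in
$E$. The group $G(L)$ is transitive on Killing couples \cite[20.5, 20.9]{Bo}
and $N\cap G(L)=T(L)$, so we have an exact sequence
$$
1\to T(L)\to N\to\Gamma\to 1 .
$$
The semilinear action of $N$ on $T$ factors through $\Gamma$, and so defines a
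$K$--form $T_0$ of $T$. Explicitly, $\gamma\in\Gal(K_s/K)$ acts on $T_0(K_s)$
by $\mathrm{int}(g)\circ\gamma$, for any $g\in G(L)$ such that
$g\,\gamma|_L\in N$. This map preserves $(B,T)$, hence permutes the simple
(absolute) coroots. There are two consequences.

First, since $G$ is simply connected, the simple coroots form a basis of the
cocharacter lattice. Therefore $T_0\cong\prod_i R_{K_i/K}(\GG_m)$ for some
finite separable extensions $K_i/K$. Secondly, the sum $\lambda$ of the
positive coroots is a $K$--homomorphism $\GG_m\to T_0$. Therefore
$\lambda(K^\times)$ is central in $N$.

\begin{slemma}\label{lem_N}
(a) There exists $\sigma\in N\cap G(L)\theta$ such that $\sigma^n=1$.

\smallskip

(b) Let $y\in N\cap G(L)\theta$. For all but finitely many $u\in K^\times$,
the centralizer of $\lambda(u)y$ in $E$ is contained in $N$.
\end{slemma}

Part (a) is an explicit form of the vanishing of the Tits class of $G$;
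compare \cite[\S 2]{Gi}.

\begin{proof}
(a) Pick $s\in N\cap G(L)\theta$. The element $s^n$ lies in $T(L)$ and commutes
with $s$, so $s^n\in T_0(K)$. For $t\in T(L)$ we have $(ts)^n=\Nm(t)\,s^n$,
where $\Nm:T_0(L)\to T_0(K)$ is the norm. It is thus enough to see that $\Nm$
is onto, that is, that each norm map $(K_iL)^\times\to K_i^\times$ is onto.
The degree $m=[K_iL:K_i]$ is prime to $p$, and $K_i$ is henselian with
separably closed residue field. Hence every unit of $K_i$ is an $m$-th power,
so it is a norm. Moreover $K_iL/K_i$ is totally ramified, so the norm of a
uniformizer is a uniformizer.

\smallskip

(b) Put $y_u=\lambda(u)y$ and $t_u=y_u^{\,n}=\lambda(u)^n\,y^n\in T(L)$. We have
$\langle\alpha,\lambda\rangle\neq0$ for each absolute root $\alpha$, and
$w\lambda\neq\lambda$ for each element $w\neq1$ of the absolute Weyl group. So
each of the equations $\alpha(t_u)=1$ and $w(t_u)=t_u$ has only finitely many
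solutions $u$. For any other $u$, the Bruhat decomposition over $K_s$ shows
that the centralizer of $t_u$ in $G(L)$ is $T(L)$. An element of $E$ which
commutes with $y_u$ can be written $g\,y_u^{\,j}$ with $g\in G(L)$. Then $g$
commutes with $t_u$, so $g\in T(L)$ and $g\,y_u^{\,j}\in N$.
\end{proof}

\section{Buildings and density}

We keep the notation of section 2. Let $\cO_L$ be the ring of integers of $L$
and let $\cB$ be the Bruhat--Tits building of the quasi-split simply connected
group $G_L$. We use the following four standard facts. They come from
\cite[\S 2, \S 3.2]{BT1} and \cite[\S 1.7, \S 4]{BT2}, see in particular 4.2.12
and 4.6.32 there. A summary of the theory for henselian fields with possibly
imperfect residue field is in \cite[\S 1]{Pr1}.

\begin{itemize}
\item[(B1)] The action of $G(L)$ on $\cB$ extends to an action of $E$ by
polysimplicial isometries. Every finite subgroup of $E$ fixes a point.

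\item[(B2)] The closure of an alcove meets each $G(L)$--orbit in $\cB$ in
exactly one point.

\item[(B3)] The maximal $L$--split subtorus $S$ of $T$ defines an apartment
$\cA$, which is an affine space under $X_*(S)\otimes\RR$. Its alcoves are cut
out by a locally finite set of walls, each parallel to the kernel of a root of
$(G_L,S)$. The group $N$ acts on $\cA$ by affine maps, whose linear parts are
given by its action on $X_*(S)$. Bounded subgroups of $T(L)$ act trivially
on $\cA$.

\item[(B4)] Let $P$ be the stabilizer in $G(L)$ of a point of $\cB$. Then the
ring $\{f\in L[G]\mid f(P)\subset\cO_L\}$ defines a smooth affine
$\cO_L$--group scheme $\cP$ with generic fiber $G_L$ and connected special
fiber, and $\cP(\cO_L)=P$.
\end{itemize}

\medskip

\noindent{\it Proof of Theorem \ref{main}.(1).}
Let $\sigma$ be as in Lemma \ref{lem_N}.(a).

\smallskip

\noindent{\it A common fixed point.}
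Since $\sigma$ has finite order, it fixes a point $o\in\cA$. It also fixes
$\lambda\in X_*(S)$, so it fixes the line $o+\RR\lambda$ pointwise. No root
vanishes on $\lambda$, so this line meets an alcove $C$ of $\cA$, and
$\sigma C=C$.

By (B1), $\theta$ fixes a point $x\in\cB$. By (B2), after conjugating
$(B,T)$, $\sigma$ and $C$ by an element of $G(L)$, we may assume that
$x\in\overline C$. The point $\sigma x=(\sigma\theta^{-1})x$ lies both in
$\overline C$ and in the $G(L)$--orbit of $x$. Hence $\sigma x=x$, by (B2)
again. Let $P$ be the stabilizer of $x$ in $G(L)$. We have just seen that
$\sigma\in P\theta$, and $\lambda(\cO^\times)\subset P$ by (B3).

The ring $\cO$ contains infinitely many roots of unity $\zeta$ of order prime
to $p$. By Lemma \ref{lem_N}.(b), we can choose one such that the centralizer
in $E$ of
$$
\tau=\lambda(\zeta)\,\sigma\ \in\ P\theta
$$
is contained in $N$. As $\lambda(\zeta)$ and $\sigma$ commute, $\tau$ has
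finite order prime to $p$.

\smallskip

\noindent{\it A smooth group scheme.}
The group $\Gamma$ normalizes $P$, so it acts semilinearly on the group scheme
$\cP$ of (B4). It therefore acts by $\cO$--automorphisms on the Weil
restriction $\cQ=R_{\cO_L/\cO}(\cP)$, which is a smooth affine $\cO$--group
scheme \cite[\S 7.6]{BLR}. Since
$\cO_L\otimes_\cO k\cong k[\epsilon]/(\epsilon^n)$, the special fiber $\cQ_k$
is obtained from $\cP_k$ by successive extensions by vector groups. So $\cQ_k$
is connected (see also \cite[A.5.9]{CGP}), hence irreducible. Put
$$
\cH=\cQ\rtimes\Gamma,\qquad\hbox{so that}\qquad
\cH(\cO)=P\rtimes\Gamma\subset E .
$$
The coset $P\theta$ consists of the points of $\cH(\cO)$ whose reduction lies
in the irreducible component $\cQ_k\theta$ of $\cH_k$.

\smallskip

\noindent{\it Two open sets meet.}
We apply Lemma \ref{lem_open} of the appendix to $\theta$ and to $\tau$. It
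gives two open subsets $U_\theta$ and $U_\tau$ of $\cH_k$, stable under
conjugation by $\cH(\cO)$. Each of them meets $\cQ_k\theta$, so the open set
$U_\theta\cap U_\tau\cap\cQ_k\theta$ is nonempty. As $k$ is separably closed
and $\cH$ is smooth, this set has a $k$--point, which lifts to some
$y\in P\theta$ by Hensel's lemma.

Because the reduction of $y$ lies in $U_\tau$, the element $y$ commutes with a
conjugate of $\tau$. Replacing $y$ by an $\cH(\cO)$--conjugate, we may assume
that it commutes with $\tau$ itself. Then $y\in N\cap P\theta$, and its
reduction still lies in $U_\theta$.

The kernel of $\cQ(\cO)\to\cQ(k)$ is open in $G(L)$ for the valuation topology.
So $\lambda(u)y$ and $y$ have the same reduction for all $u\in\cO^\times$ close
enough to $1$. By Lemma \ref{lem_N}.(b), we can choose such a $u$ for which the
centralizer of $\lambda(u)y$ is contained in $N$. Because the reduction of
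$\lambda(u)y$ lies in $U_\theta$, this centralizer contains $e\theta e^{-1}$
for some $e\in\cH(\cO)$. Thus $e\theta e^{-1}$ stabilizes $B$. In other words
$\theta$ stabilizes the Borel subgroup $e^{-1}\cdot B$ of $G_L$, and $G$ is
quasi-split. \qed

\medskip

The vanishing results \cite[prop.~3.1, cor.~3.3]{Gi} were not used. They can be
recovered from the theorem, for any reductive group. Here $k$ is again
arbitrary.

\begin{scorollary}\label{cor}
Let $G$ be a connected reductive $K$--group such that $G_{K_t}$ is quasi-split.
Then $G_{K_{nr}}$ is quasi-split and $H^1(K_t/K_{nr},G)=1$.
\end{scorollary}

\begin{proof}
We may assume that $K=K_{nr}$. The group $G$ and the simply connected cover of
its derived group have the same variety of Borel subgroups. So $G$ is
quasi-split by Theorem \ref{main}, and it has a Killing couple $(B,T)$ over
$K$.

Let $L/K$ be a tame extension of degree $n$ with Galois group $\Gamma$, and let
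$z:\Gamma\to G(L)$ be a cocycle. The twisted group ${_zG}$ is quasi-split over
$L$, so it too has a Killing couple over $K$. Over $L$, this couple is
$g\cdot(B,T)$ for some $g\in G(L)$. The cocycle $g^{-1}z_\gamma\,\gamma(g)$
then stabilizes $(B,T)$, so it takes its values in $T(L)$.

It remains to see that $H^1(\Gamma,T(L))=0$. This is a subgroup of $H^1(K,T)$
killed by $n$. For a prime $l\neq p$, the Sylow $l$--subgroups of $\Gal(K_s/K)$
are isomorphic to $\mathbb{Z}_l$. Hence $H^2(K,T[n])=0$, and $H^1(K,T)$ is
$n$--divisible. Since $H^1(K,T)$ also has finite exponent, it has no
$n$--torsion.
\end{proof}

\section{Appendix: Elements of finite order in smooth group schemes}

We assume that $k$ is separably closed, and denote reduction to the special
fiber by a bar. We recall two facts. A smooth $\cO$--scheme with nonempty
special fiber has an $\cO$--point \cite[\S 2.2, cor.~13; \S 2.3, prop.~5]{BLR}.
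If a finite group of order prime to $p$ acts on a smooth affine $\cO$--scheme,
then the closed subscheme of fixed points is smooth over $\cO$
(\cite[prop.~3.1 and 3.4]{E}, or \cite[A.8.10]{CGP}).

\begin{slemma}\label{lem_open}
Let $\cH$ be a smooth affine $\cO$--group scheme and let $a\in\cH(\cO)$ be of
finite order prime to $p$. There is an open neighborhood $U_a$ of $\bar a$ in
$\cH_k$, stable under conjugation by $\cH(\cO)$, such that every
$y\in\cH(\cO)$ with $\bar y\in U_a$ commutes with an $\cH(\cO)$--conjugate
of $a$.
\end{slemma}

\begin{proof}
The centralizer $\cZ$ of $a$ in $\cH$ is smooth by the second fact, and
$\Lie(\cZ_k)$ is the kernel of $1-\Ad(\bar a)$ on $\gh=\Lie(\cH_k)$. Consider
the morphism
$$
f:\cH\times_\cO\cZ\to\cH,\qquad (g,h)\mapsto ghg^{-1}.
$$
We identify tangent spaces at $\bar a$ with Lie algebras by right translation.
The differential of $f_k$ at $(1,\bar a)$ is then
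$$
\gh\oplus\ker\bigl(1-\Ad(\bar a)\bigr)\to\gh,\qquad
(X,Y)\mapsto\bigl(1-\Ad(\bar a)\bigr)X+Y .
$$
It is onto, because $\Ad(\bar a)$ has order prime to $p$ and so is semisimple.
Hence the open set $\cV$ on which $f$ is smooth contains $(1,\bar a)$
\cite[\S 2.2, prop.~8]{BLR}. Smooth morphisms are open, so $U_a=f(\cV_k)$ is an
open neighborhood of $\bar a$ in $\cH_k$. It is stable under conjugation by
$\cH(\cO)$, since $\cV$ is stable under left translation by $\cH(\cO)$ on the
first factor.

Suppose that $\bar y\in U_a$. The pull-back of $\cV\to\cH$ along $y$ is a
smooth $\cO$--scheme with nonempty special fiber, so it has an $\cO$--point
$(g,h)$. Then $y=ghg^{-1}$ commutes with $gag^{-1}$.
\end{proof}

\begin{thebibliography}{CGP}

\bibitem[BL]{BL} E. Bayer-Fluckiger, H.W. Lenstra Jr.,
{\it Forms in odd degree extensions and self-dual normal bases},
Amer. J. Math. {\bf 112} (1990), 359--373.

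\bibitem[Bl]{Bl} J. Black,
{\it Zero cycles of degree one on principal homogeneous spaces},
J. Algebra {\bf 334} (2011), 232--246.

\bibitem[Bo]{Bo} A. Borel, {\em Linear algebraic groups}, second edition,
Graduate Texts in Math. {\bf 126}, Springer, 1991.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud,
{\em N\'eron models}, Springer, 1990.

\bibitem[BT1]{BT1} F. Bruhat, J. Tits,
{\it Groupes r\'eductifs sur un corps local. I},
Publ. Math. IH\'ES {\bf 41} (1972), 5--251.

\bibitem[BT2]{BT2} F. Bruhat, J. Tits,
{\it Groupes r\'eductifs sur un corps local. II},
Publ. Math. IH\'ES {\bf 60} (1984), 5--184.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber, G. Prasad,
{\em Pseudo-reductive groups}, second edition, Cambridge University Press,
2015.

\bibitem[DH]{DH} C. Damiolini, J. Hong,
{\it Local types of $(\Gamma,G)$-bundles and parahoric group schemes},
arXiv:2210.02379.

\bibitem[E]{E} B. Edixhoven, {\it N\'eron models and tame ramification},
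Compositio Math. {\bf 81} (1992), 291--306.

\bibitem[Ga]{Ga} S. Garibaldi,
{\it The Rost invariant has trivial kernel for quasi-split groups of low rank},
Comment. Math. Helv. {\bf 76} (2001), 684--711.

\bibitem[Gi]{Gi} P. Gille,
{\it Semisimple groups that are quasi-split over a tamely ramified extension},
Rend. Sem. Mat. Univ. Padova {\bf 140} (2018), 173--183; numbering as in
arXiv:1707.02977.

\bibitem[La]{La} S. Lang, {\it Algebraic groups over finite fields},
Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem[PR]{PR} G. Pappas, M. Rapoport,
{\it On tamely ramified $\mathcal G$-bundles on curves}, arXiv:2209.13457.

\bibitem[Pr1]{Pr1} G. Prasad,
{\it A new approach to unramified descent in Bruhat--Tits theory},
Amer. J. Math. {\bf 142} (2020); numbering as in arXiv:1611.07430.

\bibitem[Pr2]{Pr2} G. Prasad,
{\it Finite group actions on reductive groups and buildings and
tamely-ramified descent in Bruhat--Tits theory},
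Amer. J. Math. {\bf 142} (2020); numbering as in arXiv:1705.02906.

\bibitem[PY]{PY} G. Prasad, J.-K. Yu,
{\it On finite group actions on reductive groups and buildings},
Invent. Math. {\bf 147} (2002), 545--560.

\end{thebibliography}

\end{document}
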